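\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}

\newcommand{\eps}{\varepsilon}
\newcommand{\tf}{\tau_{\varphi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Exact results on the quasi-mobility edge for light atoms among slowly hopping heavy ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A light atom on a lattice is scattered by heavy atoms, each of which hops at a small rate $\eps$. For a Lorentzian random potential we relate the long-time diffusion coefficient $D$ to the frequency dependent coefficient $D_0$ of the frozen mixture. The relation holds in any dimension and at any disorder, with no closure approximation. Up to absolute constants, $D$ lies between the values of $D_0$ at the imaginary frequencies $\eps$ and $1/\tf$, where $\tf$ is the dephasing time. Hence diffusion is slow exactly where the static conductivity vanishes. As $\eps\to0$, $D$ tends to the static dc value, provided that value is continuous in the disorder strength. In the localized region $D$ is of order $\eps$ up to logarithms, so the estimate $\xi^2/\tf\propto\sqrt\eps$ is only an upper bound.
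\end{abstract}
\maketitle

In a cold mixture with a large mass ratio, the heavy atoms provide a random potential for the light ones \cite{gavish}. If they were frozen, the light atoms would be Anderson localized in part of the spectrum, or in all of it. The heavy atoms do move, however, and over long times even a very slow motion renews the potential completely. How much of the static picture survives in the diffusion coefficient?

Kogan \cite{kogan} answered this question by inserting Golubentsev's Cooperon for moving scatterers \cite{golubentsev} into the self-consistent theory of localization \cite{vollhardt}. As in Ref.~\cite{gogolin}, the outcome is the static diffusion coefficient taken at the imaginary frequency $1/\tf$. This gives a quasi-mobility edge. On one side of it the motion of the scatterers does not matter, and on the other side $D=\xi^2/\tf$, where $\xi$ is the localization length. The theory of transient localization \cite{ciuchi} makes the same substitution with a different frequency, the inverse correlation time of the disorder. Neither approximation is controlled near the edge or beyond it. Other work treats the problem by Landau--Zener arguments at strong disorder \cite{paul}, or numerically \cite{zhang}.

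Rigorous work starts from Pillet's formula \cite{pillet}. It shows that $D$ is finite and positive at a fixed rate of fluctuation \cite{kang}. The limit of weak noise is known when the static system is completely localized \cite{schenker,frohlich} or periodic \cite{stz}. To our knowledge, no result of this kind covers a disordered metal, or locates the boundary between fast and slow diffusion.

We do both for Lorentzian disorder. In the first part of the paper we estimate the number of heavy atoms on which an observable depends. In the second part we show that the two substitutions just described bound $D$ from above and from below, Eq.~(\ref{main}). In the third part we find the exact limit of $D$ in the metal, Eq.~(\ref{metal}), and its order in the insulator, Eq.~(\ref{insulator}).

The light atom moves on $\mathbb{Z}^d$. Its Hamiltonian $H$ consists of unit nearest-neighbor hopping and a potential $V_x$. A heavy atom $a=(x,v)$ adds $v$ to $V_x$. The heavy atoms form a Poisson gas with intensity
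\begin{equation}
da=\lambda\,\frac{dv}{\pi v^2}
\end{equation}
per site, the small $v$ being summed symmetrically. The $V_x$ are then independent Lorentzian variables of half-width $\lambda$, so the frozen mixture is the Lloyd model \cite{lloyd}.

Each heavy atom jumps at the rate $\eps$ to a random site of the sample. In the infinite sample this means that each atom disappears at the rate $\eps$, while new ones appear so as to keep the gas stationary. The site energies thus undergo Lorentzian spectral diffusion, of the type introduced in Ref.~\cite{klauder}. With the scattering rate $2\lambda$ and the memory function $e^{-\eps t}$, the Cooperon of Refs.~\cite{golubentsev,kogan} decays as $e^{-\lambda\eps t^2}$. Accordingly we define
\begin{equation}
\tf=(\lambda\eps)^{-1/2},\qquad n=\lambda\tf=\frac{1}{\eps\tf}.
\end{equation}

Observables are Hermitian matrices $F(x,y)$ which depend on the heavy atoms and are covariant under translations. We use the averaged trace per site,
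\begin{equation}
\ip FQ=\E\sum_x\overline{F(x,0)}\,Q(x,0),\qquad \|F\|^2=\ip FF .
\end{equation}
By translation invariance a row may be used here in place of a column. We call $F$ even if it is symmetric and odd if it is antisymmetric; this is its parity under time reversal. The operator $KF=[H,F]$ is self-adjoint and reverses parity.

Let $X$ be one coordinate and $j_0=i[H,X]$ the velocity. To resolve the energy we put $j=\theta(H)j_0\theta(H)$, where $\theta$ is either $1$ or a fixed real smooth function of compact support. We assume $j\ne0$. If $U(t)$ is the propagator in the moving potential, the diffusion coefficient is
\begin{equation}
\label{defD}
D=\lim_{t\to\infty}\frac1{2t}\Big\|\int_0^tU^\dagger(t')j(t')U(t')\,dt'\Big\|^2 .
\end{equation}
We shall prove that the limit exists for small $\eps$. For $\theta=1$ the squared norm is the mean square displacement along the axis. In general it counts the displacement made inside the energy window. The same quantity for the frozen mixture, at the imaginary frequency $\eta$, is
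\begin{equation}
D_0(\eta)=\ip j{R_\eta j},\qquad R_\eta=\frac{\eta}{\eta^2+K^2}.
\end{equation}

Below, $c$ and $C$ are positive absolute constants. Constants with the subscript $\theta$, those implied by $O(\cdot)$, and the required smallness of $\eps$ may depend on $\theta$, $\lambda$ and $d$. A quantity is called negligible if it is $O(\eps^A)$ for every $A$.

We need the expansion of a function of a Poisson gas in orthogonal terms of degree $N=0,1,2,\dots$ \cite{last}. Let $\nabla_aF$ be the change of $F$ when the atom $a$ is added, and let $(N)_k=N(N-1)\cdots(N-k+1)$. Then
\begin{equation}
\label{fock}
\ip F{(N)_kF}=\int da_1\cdots da_k\,\|\nabla_{a_1}\cdots\nabla_{a_k}F\|^2 ,
\end{equation}
where the integrals include sums over sites. The motion of the heavy atoms has the generator $-\eps N$. If each atom is marked with probability $p$, and $\Pi$ averages over the marked atoms with the others fixed, then
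\begin{equation}
\label{thin}
\ip{\Pi F}{\Pi Q}=\ip F{(1-p)^NQ}.
\end{equation}
We write $F_{\ge m}$ for the part of $F$ with $N\ge m$. For $m=1,2,4,\dots$ we write $F_m$ for the part with $m\le N+1<2m$.

Our first tool is a static inequality. The marked atoms create independent Lorentzian potentials of width $\gamma=\lambda p$. Let $H'$, $R'_\eta$ and $j'$ be constructed without these atoms. We claim that, for an odd $F$ which does not depend on them,
\begin{equation}
\label{static}
\ip F{R_\eta F}\le\ip F{R'_{\eta+2\gamma}F}\le\frac{\|F\|^2}{2\gamma}.
\end{equation}
This is a form of the known relation between phase averaging and a one-channel dephasing probe \cite{buttiker,pilgram}. We claim no novelty for it or for its purely static consequences.

To prove it, take a finite cube and add to $H'$ a complex potential with $\mathrm{Im}\,z_x\le0$. The resolvent $G=(H'+z-E-i\eta/2)^{-1}$ is symmetric. With $\rho=(G-\bar G)/2i$ put
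\[
\Phi=\Tr\,F\rho F\rho=\tfrac12\Tr\,FGF\bar G-\tfrac12\mathrm{Re}\,\Tr\,FGFG .
\]
The last term is harmonic in $z_x$. Since $\partial G/\partial z_x=-\phi\phi^T$ with $\phi=G\delta_x$, and $F^T=-F$,
\begin{equation}
\frac{\partial^2\Phi}{\partial z_x\partial\bar z_x}
=\tfrac12(\phi^TF\bar\phi)(\phi^\dagger F\phi)=-\tfrac12(\phi^\dagger F\phi)^2\le0 .
\end{equation}
Thus $\Phi$ is bounded and superharmonic in each $z_x$. Its Lorentzian average over real $z_x$ is therefore at most its value at $z_x=-i\gamma$.

We apply this at every site, divide by the volume and let the cube grow. For bounded $F$ of finite range the limit exists, because $G$ decays exponentially. In the limit $\int dE\,\Phi$ equals $\pi\ip F{R_\eta F}$ on one side and $\pi\ip F{R'_{\eta+2\gamma}F}$ on the other. Such $F$ are dense, and Eq.~(\ref{static}) follows.

Now let $F$ be any odd observable. By the Schwarz inequality,
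\[
\|\Pi F\|^4=\ip{\Pi F}F^2\le\ip{\Pi F}{R_\eta\Pi F}\ip F{R_\eta^{-1}F}.
\]
We use Eqs.~(\ref{static}) and (\ref{thin}), and minimize $\ip F{R_\eta^{-1}F}=\eta\|F\|^2+\|KF\|^2/\eta$ over $\eta$. The result is
\begin{equation}
\label{hardy}
\lambda p\,\ip F{(1-p)^NF}\le\|F\|\,\|KF\| .
\end{equation}
An odd observable can thus vary slowly only if its degree is large. Applied to $R_\eta F$, Eq.~(\ref{hardy}) reads
\begin{equation}
\label{hardy2}
\lambda p\,\|\Pi R_\eta F\|^2\le\tfrac12\ip F{R_\eta F}.
\end{equation}
The choice $p=1/4m$ gives $\|(R_\eta F)_m\|^2\le(4m/\lambda)\ip F{R_\eta F}$. Pairing with $F_m$ and summing, we obtain for all $\eta$
\begin{equation}
\label{kato}
\ip F{R_\eta F}^{1/2}\le2\lambda^{-1/2}\sum_m m^{1/2}\|F_m\| .
\end{equation}
The proof is unchanged if $F$ also depends on independent marks carried by the atoms.

Our second tool bounds the growth of the degree. Let $U$ be a propagator over a time at most $t$, in the frozen or in the moving potential. Select, according to their lifetimes, a fraction $p$ of the atoms present at time zero. With $da$ restricted to the selected atoms, we claim that for every configuration and every unit vector $\psi$
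\begin{equation}
\label{dU}
\int da_1\cdots da_k\,|\nabla_{a_1}\cdots\nabla_{a_k}U\psi|^2\le(2\lambda pt)^k ,
\end{equation}
and that the same holds for $U^\dagger$.

Fix the times $t_i\le t$ during which the added atoms act. Introduce $k$ independent auxiliary potentials, the $i$th acting during $t_i$ and having independent Lorentzian values of width $\gamma$ at all sites. Let $\E_i$ average over the $i$th. Expansion in the hopping gives Lloyd's identity: $\E_i$ removes this potential and multiplies $U$ by $e^{-\gamma t_i}$. The $\E_i$ are commuting projections and $U$ is unitary, so
\[
\E\Big|\prod_i(1-\E_i)U\psi\Big|^2=\prod_i\big(1-e^{-2\gamma t_i}\big)\le(2\gamma t)^k .
\]
On the left keep only the mutually orthogonal terms which depend on exactly one site of each potential. As $\gamma\to0$ they tend to $\nabla_{a_1}\cdots\nabla_{a_k}U\psi$, while the Lorentzian density divided by $\gamma$ tends to $1/\pi v^2$. Fatou's lemma gives Eq.~(\ref{dU}).

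Let $F$ have degree at most $b$ in the selected atoms, and let $Q=U_1^\dagger FU_2$ with two such propagators. We expand the differences of $Q$ by the product rule. Equation (\ref{dU}) applies to each term, because it holds for every configuration. By Eq.~(\ref{fock}), the degree of $Q$ in the selected atoms satisfies
\begin{equation}
\label{growth}
\ip Q{(N)_kQ}\le\beta^k\|F\|^2,\quad \sqrt\beta=\sqrt b+\sqrt{8\lambda pt}.
\end{equation}
If $m\ge4\beta$, the choice $k=\lfloor m/2\rfloor$ gives
\begin{equation}
\label{leak}
\|Q_{\ge m}\|\le2^{1-m/4}\|F\| .
\end{equation}
For $p=1$ it suffices that $b\le m/60$ and $m\ge128\lambda t$.

Let $P_tF$ be the average of $U^\dagger(t)F(t)U(t)$ at a given initial configuration. The $P_t$ form a semigroup of contractions. The averaging commutes with the degree in the initial atoms, so Eq.~(\ref{leak}) holds for $Q=P_tF$. Writing $\theta(H)$ as a Fourier integral, we find from Eq.~(\ref{leak}) that $\|j_{\ge m}\|=O(m^{-A})$ for every $A$. Splitting $j$ at the degree $m/60$, we then get
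\begin{equation}
\label{jtail}
\|(e^{\pm itK}j)_{\ge m}\|+\|(P_tj)_{\ge m}\|=O(m^{-A})
\end{equation}
for $m\ge128\lambda t$.

After one dephasing time, little of any observable is left at degrees much larger than $n$:
\begin{equation}
\label{smooth}
\|(P_{\tf}F)_{\ge m}\|\le Ce^{-cm/n}\|F\|,\qquad m\ge128n .
\end{equation}
To see this, select the atoms which disappear before $\tf$, and call the degree in them $N_1$. Their fraction obeys $1/2n\le p\le1/n$. Since $F(\tf)$ does not depend on them, Eq.~(\ref{growth}) holds with $\beta\le8$. Hence the part of $U^\dagger F(\tf)U$ with $N_1\ge mp/2$ has norm at most $2^{1-mp/8}\|F\|$. On the other hand, in a function of the initial configuration of degree $N\ge m$, the number $N_1$ is binomial with parameters $N$ and $p$. Its weight below $mp/2$ is at most $e^{-mp/8}$. Taking the scalar product of the two functions proves Eq.~(\ref{smooth}).

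We turn to the kinetic equation. For $0<\mu\le\eps$ put
\[
u=\int_0^\infty e^{-\mu t}P_tj\,dt,\qquad D_\mu=\ip ju .
\]
If the potential in $U$ is cut off at $\pm M$, then $K$ is bounded and $P_t=e^{t(iK-\eps N)}$ \cite{pillet}. As $M\to\infty$ the propagators converge strongly, and so does $u$. Therefore
\begin{equation}
\label{kinetic}
(\mu+\eps N-iK)u=j,\qquad \eps\ip u{Nu}\le D_\mu .
\end{equation}
The equation holds at first weakly, against those $F$ for which $\|KF\|$ and $\ip F{NF}$ are finite. These $F$ form a core for $K$, since the case $k=1$ of Eq.~(\ref{dU}) shows that $e^{itK}$ preserves them. The equation thus holds in the ordinary sense once $\|Nu\|$ is known to be finite.

We insert Eqs.~(\ref{leak})--(\ref{smooth}) into the identity
\[
u=e^{-\mu\tf}P_{\tf}u+\int_0^{\tf}e^{-\mu t}P_tj\,dt .
\]
For the part of $u$ with $N<n$ we use Eq.~(\ref{leak}). For the rest we use Eq.~(\ref{smooth}), together with $\|u_{\ge n}\|^2\le D_\mu\tf$. For $m\ge128n$ this gives
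\[
\|u_{\ge m}\|\le Ce^{-cm/n}\sqrt{D_\mu\tf}+O(m^{-A})(1+\|u\|).
\]
At lower degrees we use the inequality in Eq.~(\ref{kinetic}). Up to a negligible multiple of $1+\|u\|$, we obtain
\begin{equation}
\label{reg}
\frac{\|Nu\|}{n}+\sum_m\Big(\frac mn\Big)^{3/2}\|u_m\|\le C\sqrt{D_\mu\tf}.
\end{equation}

As in the theory of convection enhanced diffusion \cite{fannjiang}, we split $u=f+g$ into its odd part $f$ and its even part $g$:
\begin{equation}
\label{pair}
(\mu+\eps N)f-iKg=j,\qquad(\mu+\eps N)g=iKf .
\end{equation}
The term of degree zero in $g$ is a symmetric function of $x-y$. It vanishes, because $j$, and hence $u$, changes sign under inversion of space. For $f$ we use Eq.~(\ref{hardy}) with $p=1/n$ and $(1-p)^N\ge1-N/n$. Thus
\[
\|g\|^2\le D_\mu/\eps,\qquad\|f\|^2\le D_\mu\tf+\tf\|f\|\,\|Kf\| .
\]
Moreover $\|Kf\|\le2\eps\|Nu\|$. The negligible multiples of $\|u\|$ can now be absorbed. So Eq.~(\ref{reg}) holds as written, and
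\begin{equation}
\label{fbound}
\|f\|^2+\tf^2\|Kf\|^2\le CD_\mu\tf ,
\end{equation}
provided that on both right-hand sides $D_\mu$ is replaced by $D_\mu+\eps^{10}$.

Since $D_\mu=\ip jf$, the Schwarz inequality with the weight $R_{1/\tf}$ and Eq.~(\ref{fbound}) give
\begin{equation}
\label{up}
D_\mu^2\le C\,D_0(1/\tf)\,(D_\mu+\eps^{10}).
\end{equation}
Hence $D_\mu$ and $\|u\|$ stay bounded as $\mu\to0$. From now on $u$ denotes a weak limit. It obeys $\int_0^tP_{t'}j\,dt'=u-P_tu$, so the time average of $P_tj$ tends to zero. By the mean ergodic theorem, so does that of $\ip j{P_tu}$. The squared norm in Eq.~(\ref{defD}) equals $2\int_0^t\ip j{u-P_{t'}u}dt'$. Thus the limit $D$ exists and equals $\ip ju$, and Eqs.~(\ref{kinetic})--(\ref{up}) hold with $\mu=0$ and $D_\mu=D$.

For a bound in the other direction we write $j=\eps Nf-iKg$. We apply Eq.~(\ref{kato}) to the first term and $K^2R_\eta\le\eta$ to the second. For $\eta\le\eps$,
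\begin{align*}
\sqrt{D_0(\eta)}&\le\frac{C\eps}{\sqrt\lambda}\sum_mm^{3/2}\|f_m\|+\sqrt\eta\,\|g\|\\
&\le C\sqrt{D+\eps^{10}} .
\end{align*}
As $D_0(\eps)\ge\eps D_0(1)$, the terms $\eps^{10}$ may be dropped everywhere. We have proved that in any dimension, at any disorder, and for all sufficiently small $\eps$,
\begin{equation}
\label{main}
\boxed{\;c\sup_{0<\eta\le\eps}D_0(\eta)\;\le\;D\;\le\;C\,D_0(1/\tf).\;}
\end{equation}

No assumption on localization or its absence was made. If $D_0(\eta)\to0$ as $\eta\to0$, then $D\to0$ with $\eps$. Otherwise $D$ stays between two positive constants, however slowly the heavy atoms move.

We may also add to the intensity of strengths any bounded function of compact support, for instance a tall peak describing nearly identical heavy atoms. The intensity then lies between $\lambda/\pi v^2$ and $\lambda_1/\pi v^2$ for some $\lambda_1$. The first tool uses only the lower bound and the second only the upper one. So Eq.~(\ref{main}) still holds, with constants depending on $\lambda_1/\lambda$.

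We return to the purely Lorentzian gas and show that in a metal the constants can be removed. We first specify the dc limit. Let $\rho=\mathrm{Im}\,(H-E-i\gamma)^{-1}$, with the disorder in $H$ reduced to $\lambda-\gamma$. By the proof of Eq.~(\ref{static}), $\pi^{-1}\ip{j_0}{\rho j_0\rho}$ decreases as $\gamma\downarrow0$. Its limit $\sigma(E,\lambda)$ is the Kubo--Greenwood conductivity, that is, the density of states times the static diffusion coefficient. Put
\begin{equation}
\sigma=\sigma(\lambda)=\int dE\,\theta^4(E)\,\sigma(E,\lambda).
\end{equation}
At fixed $\gamma$ the integral is continuous in $\lambda$, by Lloyd's identity. Hence $\sigma(\lambda)$ is upper semicontinuous, and so it is continuous at all $\lambda$ outside a set of the first category. We assume that $\lambda$ is a point of continuity.

By monotonicity, the integral at disorder $\lambda'$ and damping $\gamma$ then tends to $\sigma$ as $(\lambda',\gamma)\to(\lambda,0)$. It differs from $D_0(2\gamma)$ at disorder $\lambda'-\gamma$ only in the weight given to a pair of levels $E_1,E_2$. Instead of $\theta^2(E_1)\theta^2(E_2)$, the weight is the mean of $\theta^4$ over the product of two Lorentzians of width $\gamma$ centered at these levels. The two weights agree as $\gamma$ and $E_1-E_2$ tend to zero. Distant pairs contribute $O(\gamma)$, and the total without weights is at most $1/\lambda'$ by Eq.~(\ref{static}). Therefore
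\begin{equation}
\label{flat}
D_0(\eta;\lambda')\to\sigma\quad\text{as }\eta\to0,\ \lambda'\to\lambda .
\end{equation}
If $\sigma=0$, then $D\to0$ by Eq.~(\ref{main}), so we take $\sigma>0$.

For a piecewise smooth real function $w(s)$ which decays exponentially, define
\[
J[w]=\int dt\,w(t/\tf)\,e^{itK}j .
\]
Consider the spectral measure of $\tf K$ in the vector $j$, multiplied by $\tf$. By Eq.~(\ref{flat}), the integral of $a/(a^2+\omega^2)$ against it tends to $\sigma$ for every $a>0$. So this measure, divided by $1+\omega^2$, converges weakly to $\sigma\,d\omega/\pi(1+\omega^2)$. The Fourier transform of $w$ is $O(1/|\omega|)$, and therefore
\begin{equation}
\label{norm}
\|J[w]\|^2=2\sigma\tf\int w^2ds+o(\tf).
\end{equation}
We write $F\simeq Q$ when $\|F-Q\|^2=o(\tf)$, and put $\nu=N/4n$. The key fact is that the slow part of the current at time $t$ has the definite degree $4\lambda|t|$. Precisely, for compactly supported $w$ and bounded smooth $\chi$,
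\begin{equation}
\label{clock}
\chi(\nu)J[w]\simeq J[\chi(|s|)w].
\end{equation}

To prove this we use that Eq.~(\ref{static}) is nearly an equality in a metal. Take $\gamma=\lambda p$ of order $1/\tf$ and $\eta=O(1/\tf)$. By Lloyd's identity $\|j-j'\|\to0$, while $\|(j-j')_{\ge m}\|=O(m^{-A})$ uniformly. So $\ip{j-j'}{R_\eta(j-j')}\to0$ by Eq.~(\ref{kato}). On odd observables independent of the marked atoms, the operator
\[
\Delta=R'_{\eta+2\gamma}-\Pi R_\eta
\]
satisfies $0\le\Delta\le1/2\gamma$. By Eq.~(\ref{flat}), $\ip{j'}{\Delta j'}\to0$. Hence $\|\Delta j'\|^2\le\ip{j'}{\Delta j'}/2\gamma=o(\tf)$. Also $\Pi R_\eta(j-j')\simeq0$, by the argument that gave Eq.~(\ref{hardy2}). Thus
\begin{equation}
\label{saturate}
\Pi R_\eta j\simeq R'_{\eta+2\gamma}\,j' .
\end{equation}

Put $h=R_{\eps^2}j$ and, for $a>0$, $h_a=R_{a/\tf}j=\frac12J[e^{-a|s|}]$. Equation (\ref{norm}) holds for $H'$ as well. Together with Eqs.~(\ref{thin}) and (\ref{saturate}), it shows that each of
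\[
\ip h{e^{-2a\nu}h},\qquad\ip h{e^{-a\nu}h_a},\qquad\|h_a\|^2
\]
equals $\sigma\tf/2a+o(\tf)$. Consequently $e^{-a\nu}h\simeq h_a$. Let $W$ be even, smooth and compactly supported. Approximating $e^sW(s)$ on $s\ge0$ uniformly by polynomials in $e^{-s}$, we get
\begin{equation}
\label{Wh}
W(\nu)h\simeq\tfrac12J[W].
\end{equation}

Suppose that $w$ is supported in $a\le|s|\le b$. Then $J[w]$ lies, in the sense of $\simeq$, in the subspace $a-\delta\le\nu\le b+\delta$ for any $\delta>0$. For even $w$ this follows from Eqs.~(\ref{Wh}) and (\ref{norm}). An odd $w$ can be approximated in $L^2$ by $[W(s+r)-W(s-r)]/2r$ with $W$ even and $r$ small. We may choose $W$ to vanish for $|s|>b$. Alternatively we may choose it to vanish for $|s|<a$, letting it fall to zero slowly at large $|s|$. The two shifts are produced by $e^{\mp ir\tf K}$. By Eq.~(\ref{growth}) with large $k$, and by its adjoint, they change $\sqrt\nu$ by at most $\sqrt{2r}$ as $n\to\infty$. This proves the statement for odd $w$. Cutting a general $w$ into pieces supported on short intervals of $|s|$ now gives Eq.~(\ref{clock}).

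We can now bound $D$ from both sides. By Eq.~(\ref{pair}), for any trial observables $Q$ and $F$,
\begin{align}
D&=\ip{j+iKQ}f+\eps\ip Q{Ng},\label{primal}\\
\ip jF&=\eps\ip F{Nf}+\ip{iKF}g .\label{dual}
\end{align}
Take $W$ as in Eq.~(\ref{Wh}), with $W=1$ for $|s|\le2\delta$, and put
\begin{align*}
I[W]&=\int_0^\infty\Big(4sW^2+\frac{W'^2}{4s}\Big)ds\\
&=1+\int_0^\infty\frac{(W'+4sW)^2}{4s}\,ds .
\end{align*}
The infimum over $W$ and $\delta$ is $1$. It is approached as $W\to e^{-2s^2}$.

In Eq.~(\ref{primal}) choose $Q=\frac12J[W\,\mathrm{sgn}\,s]$. Then $j+iKQ=-J[W'\mathrm{sgn}\,s]/2\tf$. The part of this vector with $\nu<\delta$ contributes $o(1)$, since $\|f\|^2=O(\tf)$. We apply the Schwarz inequality to the rest, using $\eps\ip u{Nu}\le D$. The norms are given by Eqs.~(\ref{norm}) and (\ref{clock}), and large $\nu$ is negligible by Eq.~(\ref{jtail}). We find
\begin{equation}
\label{sup}
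D\le\sqrt{D\,\sigma I[W]}+o(1).
\end{equation}

In Eq.~(\ref{dual}) choose $F=SW(\nu)h$, where $S$ is the mean of $e^{itK}$ over $|t|\le r\tf$, and $r\le\delta/16$. Let $W_r$ be the mean of $W$ over shifts by at most $r$. Equation (\ref{Wh}) gives
\[
F\simeq\tfrac12J[W_r],\qquad\tf\,iKF\simeq-\tfrac12J[W_r'] .
\]
These errors contribute $o(1)$, except possibly against the part of $g$ with $\nu<\delta/30$, where we know only that $\|g\|=O(\eps^{-1/2})$.

In that region write $W(\nu)h=h-(1-W(\nu))h$. The first term contributes $O(\sqrt\eps)$, since $\|Kh\|=O(\eps)$. The second has degree at least $8\delta n$, and its dyadic parts have norms $O(\sqrt m)$ by Eq.~(\ref{hardy2}). It is therefore negligible, by the adjoint of Eq.~(\ref{leak}). The same splitting and Eq.~(\ref{jtail}) give $\ip jF=\ip jh+o(1)\to\sigma$. Hence
\begin{equation}
\label{inf}
\sigma\le\sqrt{D\,\sigma I[W_r]}+o(1).
\end{equation}

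We let $\eps\to0$, then $r\to0$, and finally minimize over $W$. Equations (\ref{sup}) and (\ref{inf}) show that, at every point of continuity of $\sigma(\lambda)$,
\begin{equation}
\label{metal}
\boxed{\;\lim_{\eps\to0}D=\int dE\,\theta^4(E)\,\sigma(E,\lambda).\;}
\end{equation}
Here $t\to\infty$ is taken first, so the disorder is renewed infinitely many times during the measurement.

It remains to treat the localized states. Let $\theta$ have compact support. Assume that for some $0<\alpha<1$
\begin{equation}
\label{loc}
\E|G(x,y;z)|^\alpha\le C_\theta e^{-|x-y|/\xi},\qquad G=(H-z)^{-1},
\end{equation}
for all non-real $z$ whose real part lies in that support. This is the standard criterion of localization. It holds in any dimension at large $\lambda$ or large $|E|$ \cite{am}, and at all energies for $d=1$ \cite{aw}.

In Eq.~(\ref{primal}) we now choose
\[
Q=(\eps-iK)^{-1}j=\int_0^\infty e^{-\eps t}\,\theta_t^\dagger j_0\theta_t\,dt ,
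\]
where $\theta_t=\theta(H)e^{-itH}$. Then $\|j+iKQ\|^2=\eps D_0(\eps)\le C\eps D$. By Eq.~(\ref{fbound}), the first term of Eq.~(\ref{primal}) is at most $CD/\sqrt n$. It follows that
\begin{equation}
\label{dirichlet}
D\le C\eps\ip Q{NQ}=C\eps\lambda\int\frac{dv}{\pi v^2}\,\E|\nabla Q|_2^2 .
\end{equation}
Here $\nabla$ adds $v$ to $V_0$, and $|\cdot|_2$ is the Hilbert--Schmidt norm. Duhamel's formula gives $|\nabla Q|_2=O(|v|\eps^{-2})$, so the region $|v|\le\eps^4$ contributes $O(1)$ to the integral.

For $|v|>\eps^4$ we may restrict $H$ to a cube $\Lambda$ around the origin, of radius $b=C_\theta\ln(1/\eps)$. Indeed, integrated over these $v$, the density of $V_0+v$ is at most $O(\eps^{-8})$ times that of $V_0$. So Eq.~(\ref{loc}) holds, with this factor, after the atom is added. By the Helffer--Sj\"ostrand formula \cite{davies}, $\theta_t$ is an integral of $G(z)$ over the $z$ of Eq.~(\ref{loc}) with $|\mathrm{Im}\,z|\le1$, and the weight is $O((1+t)^5|\mathrm{Im}\,z|^4)$.

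For a column $G\delta_x$ with $|x|\le b/2+1$, we use the resolvent identity to cut the bonds leaving $\Lambda$. For $|x|>b/2$ we cut the bonds at the origin instead, after which the column does not depend on $v$. The same can be done inside $\Lambda$, because the resolvent there is symmetric and its columns near the origin have just been estimated. Each error contains an element of $G$ between sites at a distance at least $b/2-1$. The total error in Eq.~(\ref{dirichlet}) is thus a fixed power of $1/\eps$ times $e^{-cb/\xi}$, which our choice of $b$ makes small.

In the cube we have
\[
Q=\theta(H)(Y-X)\theta(H),\qquad Y=\eps(\eps-iK)^{-1}X .
\]
The operator norm $|Y|$ is at most $b$. The variable $V_0$ enters $K$ through a term of rank less than $2|\Lambda|$. So the matrix elements of $Y$ are rational in $V_0$, with a common set of at most $2|\Lambda|$ poles $z_k$, none of them real.

Bernstein's inequality for rational functions \cite{borwein} states that such a function, if bounded by $b$ on the real axis, has a derivative at most $b\sum_k2|\mathrm{Im}\,z_k|/|V_0-z_k|^2$ in modulus. Therefore
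\[
\int|dY/dV_0|\,dV_0\le4\pi b|\Lambda| .
\]
As $V_0$ has a bounded density, $\E|\nabla Y|=O(b|\Lambda|\min(|v|,1))$. Further, $|\nabla Y|_2^2\le2b|\Lambda|\,|\nabla Y|$ and $|\nabla\theta(H)|=O(\min(|v|,1))$. Thus $\E|\nabla Q|_2^2=O(b^2|\Lambda|^2\min(|v|,1))$, and the integral over $v$ adds one logarithm. With the lower bound from Eq.~(\ref{main}), we obtain under the condition (\ref{loc})
\begin{equation}
\label{insulator}
\boxed{\;c_\theta\,\eps\le D\le C_\theta\,\eps\ln^{2d+3}(1/\eps).\;}
\end{equation}
The logarithmic length $b$ is familiar from the adiabatic response of localized systems \cite{khemani}. We do not claim that the power of the logarithm is optimal.

\section{Conclusions}

For light atoms among slowly hopping heavy ones, with a Lorentzian potential, we have established the quasi-mobility edge of Ref.~\cite{kogan} without the self-consistent approximation. By Eq.~(\ref{main}), diffusion in an energy window is slow if and only if the static conductivity vanishes there. By Eq.~(\ref{metal}), fast diffusion tends to its static value with the exact coefficient, wherever that value is continuous in the disorder.

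The law of slow diffusion has to be changed. Replacing the frequency by $i/\tf$ always gives an upper bound, but in the localized region this bound is not attained. There $D$ is of order $\eps=1/\lambda\tf^2$ up to logarithms, which is much smaller than $\xi^2/\tf$.

Like Ref.~\cite{kogan}, we take the static problem as given. We have not proved that the three-dimensional Lloyd model has a metallic phase; the recent preprints \cite{openai,gao} address that question for uniformly distributed site energies. Nor have we determined the critical exponent of $D$ at the edge itself. Our proofs use the Lorentzian part of the potential and the long range of the hops. They do not cover bounded disorder, nearest-neighbor hops or ballistic motion of the heavy atoms.

\end{document}
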